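\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lema}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\q}{\mathsf{q}}

\begin{document}

\title[The UMD constant and Schr\"odinger operators]
{The UMD constant and the norms of multipliers and imaginary powers of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL=-\Delta+V$ on $\R^n$, where $n\ge1$ and $V\ge0$ is locally integrable. We prove that the H\"ormander multipliers of $\LL$ of order $s>n/2$ act on $L^p(\R^n,B)$ with a bound that is linear in the UMD constant $\beta_p(B)$. For each $\gamma\ne0$ the norm of $\LL^{i\gamma}$ lies between $\beta_p(B)$ and $C_n(1+|\gamma|)^{n/2}\log(2+|\gamma|)\beta_p(B)$, and it tends to $\beta_p(B)$ as $\gamma\to0$. The exponent $n/2$ is optimal for every $V$. The weak type $(1,1)$ norm of $\LL^{i\gamma}$ is comparable to the UMD constant, uniformly in the dimension and in the potential.
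\end{abstract}

\maketitle

\section{Introduction}

This paper deals with spectral multipliers of the Schr\"odinger operator $\LL=-\Delta+V$ acting on functions with values in a Banach space $B$. Betancor, Crescimbeni, Fari\~na and Rodr\'{\i}guez-Mesa \cite[Theorem 3]{BCFR} proved that $B$ is UMD if and only if all the imaginary powers $\LL^{i\gamma}$ are bounded on $L^p(\R^n,B)$. They assumed that $1<p<\infty$, that $n\ge3$, and that $V\geq 0$ satisfies a reverse H\"older inequality with exponent at least $n/2$. We replace this equivalence by two-sided linear estimates between the UMD constant and the norm of each single $\LL^{i\gamma}$. The estimates hold in every dimension, need no reverse H\"older condition, and include the endpoint $p=1$.

Let us fix the setting. We assume only that $n\ge1$ and $0\le V\in L^1_{\rm loc}(\R^n)$. The operator $\LL$ is defined by the form $\int(|\nabla u|^2+V|u|^2)$ on the functions $u\in H^1(\R^n)$ for which it is finite. It is self-adjoint, nonnegative and injective, and it commutes with complex conjugation. By the Feynman-Kac formula, $W_t^\LL=e^{-t\LL}$ has a symmetric kernel with
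\begin{equation}\label{FK}
0\le W_t^\LL(x,y)\le(4\pi t)^{-n/2}e^{-|x-y|^2/4t}.
\end{equation}

Let $B\neq\{0\}$ be a complex Banach space and put $\DD=L^1(\R^n)\cap L^\infty(\R^n)$. For a bounded operator $T$ on $L^2(\R^n)$ and $1<p<\infty$, we write $\|T\|_{p,B}\in[0,\infty]$ for the best constant in
$$
\|Tf\|_{L^p(\R^n,B)}\le C\|f\|_{L^p(\R^n,B)},\quad f\in\DD\otimes B.
$$
We define $\|T\|_{1,B}$ in the same way, with the weak norm $\sup_{\lambda>0}\lambda|\{\|Tf\|>\lambda\}|$ on the left.

Let $r_1,r_2,\dots$ be independent symmetric signs. A Paley-Walsh sequence is a finite sequence $d_j=h_j(r_1,\dots,r_{j-1})r_j$ with $B$-valued functions $h_j$. For $1<p<\infty$, the UMD constant $\beta_p(B)\in[1,\infty]$ is the best constant in
\begin{equation}\label{umd}
\Big\|\sum_j\epsilon_jd_j\Big\|_p\le C\Big\|\sum_jd_j\Big\|_p,\quad \epsilon_j\in\C,\ |\epsilon_j|=1,
\end{equation}
for all such sequences. Arbitrary martingale difference sequences give the same constant \cite[Theorem 4.2.5]{HNVW1}. We define $\beta_1(B)$ by putting the weak $L^1$ norm on the left of \eqref{umd}. The space $B$ is UMD when $\beta_p(B)<\infty$ for one, and then for all, $1\le p<\infty$. The numbers $\beta_1(B)$ and $\beta_2(B)$ are comparable with absolute constants (see \cite[Theorem 1.1 and its proof]{Bu}).

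Fix $\eta\in C_c^\infty(1/2,2)$ with $\int_0^\infty\eta(\lambda)\,d\lambda/\lambda=1$. For a bounded function $m$ on $(0,\infty)$ we consider the H\"ormander norm
$$
\|m\|_{(s)}=\sup_{t>0}\|\eta(\cdot)\,m(t\,\cdot)\|_{C^s(\R)},
$$
where $C^s$ is the usual H\"older space. We denote by $\mathcal C(m)$ the set of cluster values of $m(\lambda)$ as $\lambda\to\infty$.

\begin{teo}\label{Mult}
Let $s>n/2$, $\|m\|_{(s)}<\infty$ and $1<p<\infty$. Then, with the convention $0\cdot\infty=0$,
$$
\tfrac14\operatorname{diam}\mathcal C(m)\,\beta_p(B)\le\|m(\LL)\|_{p,B}\le C_{n,s}\|m\|_{(s)}\,\beta_p(B).
$$
The constant $C_{n,s}$ does not depend on $V$, $p$ or $B$.
\end{teo}

The condition $s>n/2$ is the one in the scalar theorem (\cite{DOS}; see also \cite{He}). Deleaval, Kemppainen and Kriegler \cite{DKK} proved a H\"ormander theorem for UMD lattices, with an order that depends on $p$ and on the lattice. For Fourier multipliers, Hyt\"onen \cite{Hy3} obtained an order that depends on the type and cotype of $B$.

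The main point of Theorem \ref{Mult} is that $\beta_p(B)$ appears to the first power. Linear bounds have been proved for multipliers of Laplace transform type \cite{Hy1,Hy2}, for smooth even homogeneous Fourier multipliers \cite{GMS}, and for sufficiently smooth even Calder\'on-Zygmund kernels \cite{PS}. They cannot follow from a general theory of singular integrals, because Lorist and van Neerven \cite{LN} showed that the norm of the Hilbert transform can be of order $\beta_p(B)^2$.

Our proof follows a Bellman function along a semigroup, as Nazarov and Volberg did in \cite{NV}. Pott and Stoica \cite{PS} used a Bellman function of the same kind to exploit the symmetry of dyadic shifts. The new step is Lemma \ref{coupling}, a coupling argument that uses no regularity of the kernels or of $V$.

We turn to the imaginary powers, which correspond to $m(\lambda)=\lambda^{i\gamma}$.

\begin{teo}\label{Imag}
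Let $\gamma\in\R\setminus\{0\}$. For $1<p<\infty$,
\begin{equation}\label{strong}
\beta_p(B)\le\|\LL^{i\gamma}\|_{p,B}\le
\min\Big\{\frac1{|\Gamma(1-i\gamma)|},\ C_n(1+|\gamma|)^{n/2}\log(2+|\gamma|)\Big\}\beta_p(B),
\end{equation}
where $C_n$ depends only on $n$. At the endpoint $p=1$,
\begin{equation}\label{weak}
\beta_1(B)\le\|\LL^{i\gamma}\|_{1,B}\le6\sqrt{(1+4\gamma^2)\cosh(\pi\gamma)}\;\beta_2(B).
\end{equation}
\end{teo}

For $1<p<\infty$ and $B$ UMD, bounds that grow exponentially in $\gamma$ follow from the theorem of Hieber and Pr\"uss \cite{HP}. The first term of the minimum is Hyt\"onen's bound for the Laplacian \cite[Section 7]{Hy2}, and we claim no novelty for it. The converse theorem of Guerre-Delabri\`ere \cite{GD} for the Laplacian and its quantitative version \cite[Corollary 10.5.2]{HNVW2} let $\gamma$ tend to zero, whereas the lower bounds above hold for each fixed $\gamma$. The upper bound in \eqref{weak} adapts the decomposition with which Ouyang, Spector and Stockdale \cite{OSS} proved the dimension-free weak type inequality for the Riesz transforms.

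The constant $1$ in the lower bound of \eqref{strong} is optimal for all $V$, $p$ and $B$, as one sees by letting $\gamma\to0$. We show in the Appendix that, for each fixed $V$ and $p$, an upper bound of the form $K(\gamma)\beta_p(B)$ for all $B$ requires $K(\gamma)\ge c|\gamma|^{n/2}$. Thus the exponent $n/2$ cannot be lowered in \eqref{strong} or in Theorem \ref{Mult}, although a particular space may have slower growth (see \cite{SW} for $B=\C$). The rate $e^{\pi|\gamma|/2}$ of the two dimension-free bounds is also optimal. We have not been able to decide whether the logarithm in \eqref{strong} is necessary.

The characterization in \cite{BCFR} now takes the following form.

\begin{teo}\label{UMD}
For every $n\ge1$ and $0\le V\in L^1_{\rm loc}(\R^n)$, the following are equivalent.

(i) $B$ is UMD.

(ii) $\|\LL^{i\gamma}\|_{p,B}<\infty$ for all $\gamma\in\R$ and all $1\le p<\infty$.

(iii) $\|\LL^{i\gamma}\|_{p,B}<\infty$ for one $\gamma\ne0$ and one $1\le p<\infty$.

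(iv) $\|m(\LL)\|_{p,B}<\infty$ for one $1<p<\infty$ and one $m$ as in Theorem \ref{Mult} that has no limit at infinity.

\noindent Moreover, for $1<p<\infty$,
$$
\beta_p(B)=\inf_{\gamma\ne0}\|\LL^{i\gamma}\|_{p,B}=\lim_{\gamma\to0,\ \gamma\neq0}\|\LL^{i\gamma}\|_{p,B}.
$$
\end{teo}

Section 2 contains the proof of Theorem \ref{Mult}, and Section 3 those of Theorems \ref{Imag} and \ref{UMD}. In the Appendix the optimality statements are reduced to the Laplacian and proved.

The letters $C$ and $c$ stand for positive constants whose values may vary. They never depend on $V$ or $B$.

\section{Proof of Theorem \ref{Mult}}

In the first three subsections we assume that $1<p<\infty$ and $\beta=\beta_p(B)<\infty$. All pairings are bilinear, and $\langle f,g\rangle=\int\langle f(x),g(x)\rangle\,dx$ when $f$ and $g$ are functions with values in $B$ and $B^*$.

\subsection{A Bellman function}
On $X=B\times B^*$ we define
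$$
\q(a,b)=\langle a,b\rangle,\qquad \Psi(a,b)=\beta\Big(\frac{\|a\|^p}p+\frac{\|b\|^{p'}}{p'}\Big).
$$
By a \emph{heat average} we mean an operator $\int_0^\infty W_u^\LL\,d\sigma(u)$, where $\sigma$ is a probability measure on $(0,\infty)$.

\begin{lema}\label{bellman}
There is an even function $\Phi$ on $X$ such that $0\le\Phi\le\Psi$ and
\begin{equation}\label{mid}
\frac{\Phi(z+\zeta)+\Phi(z-\zeta)}2\ge\Phi(z)+|\q(\zeta)|,\quad z,\zeta\in X.
\end{equation}
For $|\omega|\le1$ the function $\Phi_\omega=\Phi-\operatorname{Re}(\omega\q)$ is continuous and convex, and every heat average $Q$ satisfies
\begin{equation}\label{contr}
\int\Phi_\omega(QZ)\,dx\le\int\Phi_\omega(Z)\,dx,\quad Z\in\DD\otimes X.
\end{equation}
\end{lema}

\begin{proof}
Let $Z_j=(F_j,G_j)$, $0\le j\le N$, be an $X$-valued martingale with constant $Z_0$, whose differences $dZ_j$ form a Paley-Walsh sequence. Then $\q(dZ_j)$ depends only on $r_1,\dots,r_{j-1}$. Choose unimodular $v_j=v_j(r_1,\dots,r_{j-1})$ with $v_j\q(dZ_j)=|\q(dZ_j)|$.

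We have $\|\sum v_j\,dF_j\|_p\le\beta\|F_N\|_p$. Indeed, split each $dF_j$ according to the finitely many values of $v_j$, and multiply $F_0$ and all these pieces by a new independent sign. The result is a martingale difference sequence. Apply \eqref{umd} to it with the coefficients $1$ and $-1$ on the first term, and average. Consequently,
$$
\E\sum_j|\q(dZ_j)|=\E\Big\langle\sum_jv_j\,dF_j,G_N\Big\rangle\le\beta\|F_N\|_p\|G_N\|_{p'}\le\E\Psi(Z_N).
$$

Let $\Phi(z)$ be the infimum of $\E\Psi(Z_N)-\E\sum_j|\q(dZ_j)|$ over all these martingales with $Z_0=z$. Then $\Phi$ is even and $0\le\Phi\le\Psi$. We obtain \eqref{mid} by making a first step from $z$ to $z\pm\zeta$ and continuing with arbitrary martingales from these two points.

Since $\q(z+\zeta)+\q(z-\zeta)=2\q(z)+2\q(\zeta)$, \eqref{mid} shows that $\Phi_\omega$ is midpoint convex. It is locally bounded, hence continuous and convex. It is even and vanishes at $0$, hence nonnegative. By \eqref{FK}, the kernel of $Q$ is nonnegative and has integral at most $1$ in each variable. Jensen's inequality, with the missing mass placed at $0$, gives $\Phi_\omega(QZ)\le Q(\Phi_\omega(Z))$. Integration yields \eqref{contr}.
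\end{proof}

From now on $f\in\DD\otimes B$, $g\in\DD\otimes B^*$ and $Z_0=(f,g)$. Since $\Phi\le\Psi$, the bound $\|T\|_{p,B}\le A\beta$ follows by duality once we know that, for all such $f$ and $g$,
\begin{equation}\label{goal}
|\langle Tf,g\rangle|\le A\int\Phi(Z_0)\,dx.
\end{equation}

\subsection{A coupling estimate}
We work with the Poisson semigroup
$$
P_t=e^{-t\sqrt\LL}=\int_0^\infty\sigma_t(u)W_u^\LL\,du,\qquad
\sigma_t(u)=\frac{t\,e^{-t^2/4u}}{2\sqrt\pi\,u^{3/2}}.
$$
By \eqref{FK}, $0\le P_t(x,y)\le p_t(x-y)$, where $p_t$ is the classical Poisson kernel. Each $\sigma_t$ is a probability density and $\sigma_{2t}\le2\sigma_t$. Thus both $P_t$ and $2P_t-P_{2t}$ are heat averages. Put
$$
Z_t=P_tZ_0,\qquad\EE(t)=\int\Phi(Z_t)\,dx,\qquad D_t=P_{2t}-P_{3t}.
$$
The function $\EE$ is nonnegative, and by \eqref{contr} it is nonincreasing on $[0,\infty)$.

\begin{lema}\label{coupling}
Let $t,r,M>0$. Let $R(x,y)=R(y,x)$ be a measurable complex kernel that vanishes for $|x-y|>r$ and satisfies $\int|R(x,y)|\,dy\le M$ for almost every $x$. Then
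$$
|\langle RD_tf,D_tg\rangle|\le4M\big(\EE(t)-\EE(2t+r)\big).
$$
\end{lema}

\begin{proof}
We may assume that $M=1$. Set $Y=Z_{2t}$, $\zeta=(D_tf,D_tg)$ and
$$
H=\frac{\Phi(Y+\zeta)+\Phi(Y-\zeta)}2,\qquad
\Sigma(x,y)=\langle D_tf(x),D_tg(y)\rangle+\langle D_tf(y),D_tg(x)\rangle.
$$
Since $Y+\zeta=(2P_t-P_{2t})Z_t$ and $Y-\zeta=P_{2t}Z_t$, \eqref{contr} gives
\begin{equation}\label{H}
\int H\,dx\le\EE(t).
\end{equation}

We claim that, for all $x,y$ and all $\theta,\theta'\in[-1,1]$,
\begin{equation}\label{two}
\Phi\Big(\frac{\theta Y(x)+\theta'Y(y)}2\Big)\le\frac{H(x)+H(y)}2-\frac14|\Sigma(x,y)|.
\end{equation}
The left side is convex in $(\theta,\theta')$, so we may take $\theta,\theta'\in\{-1,1\}$. Let also $\epsilon\in\{-1,1\}$. As $\Phi$ is even,
$$
H(x)=\frac12\sum_\pm\Phi\big(\theta Y(x)\pm\zeta(x)\big),\qquad
H(y)=\frac12\sum_\pm\Phi\big(\theta'Y(y)\pm\epsilon\zeta(y)\big).
$$
Write $z=(\theta Y(x)+\theta'Y(y))/2$. By convexity and \eqref{mid},
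$$
\frac{H(x)+H(y)}2\ge\frac12\sum_\pm\Phi\Big(z\pm\frac{\zeta(x)+\epsilon\zeta(y)}2\Big)
\ge\Phi(z)+\frac14\big|\q\big(\zeta(x)+\epsilon\zeta(y)\big)\big|.
$$
The two numbers $\q(\zeta(x)\pm\zeta(y))$ differ by $2\Sigma(x,y)$, so one of them has modulus at least $|\Sigma(x,y)|$. This proves \eqref{two}. In particular, $\Phi(\theta Y(x))\le H(x)$ for $|\theta|\le1$.

For $w\in\R^n$ we now define
\begin{align*}
\theta_w(x)&=P_r(w,x)/p_r(w-x)\in[0,1],\\
k_w(x,y)&=|R(x,y)|\min\{p_r(w-x),p_r(w-y)\},\\
\rho_w(x)&=p_r(w-x)-\int k_w(x,y)\,dy\ge0.
\end{align*}
The kernel $k_w$ is symmetric and $\iint k_w+\int\rho_w=1$. Since $Z_{2t+r}=P_rY$,
$$
Z_{2t+r}(w)=\iint k_w(x,y)\frac{\theta_w(x)Y(x)+\theta_w(y)Y(y)}2\,dx\,dy
+\int\rho_w(x)\theta_w(x)Y(x)\,dx.
$$
Jensen's inequality and \eqref{two} lead to
\begin{equation}\label{jensen}
\Phi(Z_{2t+r}(w))\le\int p_r(w-x)H(x)\,dx-\frac14\iint k_w|\Sigma|\,dx\,dy.
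\end{equation}
The function $p_r$ is radially decreasing and its one-dimensional marginals are Cauchy densities. Hence, for $|x-y|\le r$,
$$
\int\min\{p_r(w-x),p_r(w-y)\}\,dw=1-\frac2\pi\arctan\frac{|x-y|}{2r}\ge\frac12.
$$
Integrating \eqref{jensen} in $w$ and using \eqref{H}, we get $\iint|R||\Sigma|\le8(\EE(t)-\EE(2t+r))$. Finally, $\langle RD_tf,D_tg\rangle=\frac12\iint R\,\Sigma$ because $R$ is symmetric.
\end{proof}

\subsection{The upper estimate}
For $t>0$ consider the even function
$$
F_t(\lambda)=\frac{2\eta(\lambda^2)\,m(\lambda^2/t^2)}{(e^{-2|\lambda|}-e^{-3|\lambda|})^2},\quad\lambda\in\R.
$$
It is supported in $1/2\le|\lambda|\le2$, and it satisfies $\|F_t\|_\infty\le C\|m\|_\infty$ and $\|F_t\|_{C^s}\le C\|m\|_{(s)}$. Let $R_t=F_t(t\sqrt\LL)$, so that $D_tR_tD_t=2\eta(t^2\LL)m(\LL)$. Since $\LL$ is injective, the spectral theorem gives
\begin{equation}\label{repr}
\langle m(\LL)f,g\rangle=\int_0^\infty\langle R_tD_tf,D_tg\rangle\,\frac{dt}t.
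\end{equation}

We estimate the kernel of $R_t$ by a standard scalar argument (compare \cite{DOS,SW}). By \eqref{FK}, the kernel of $(1+t^2\LL)^{-n}$ is dominated by that of $(1-t^2\Delta)^{-n}$. Hence, if $|G(\lambda)|\le A(1+\lambda^2)^{-n}$, the operator $G(t\sqrt\LL)$ maps $L^2$ into $L^\infty$ with norm at most $CAt^{-n/2}$. It therefore has a kernel $K$ with
\begin{equation}\label{L2}
\|K(x,\cdot)\|_2\le CAt^{-n/2},\quad\text{a.e. }x\in\R^n.
\end{equation}
This kernel is symmetric, since $\LL$ is self-adjoint and commutes with complex conjugation.

Let $\psi$ be an even Schwartz function on $\R$ such that $\hat\psi=1$ near $0$ and $\operatorname{supp}\hat\psi\subset[-1,1]$. For $\Lambda\ge1$ put $F_t^\Lambda=F_t*\Lambda\psi(\Lambda\,\cdot)$. Then
\begin{equation}\label{approx}
|F_t(\lambda)-F_t^\Lambda(\lambda)|\le C\Lambda^{-s}\|m\|_{(s)}(1+\lambda^2)^{-n}.
\end{equation}
For $|\lambda|\le3$ this follows from Taylor's formula and the vanishing moments of $\psi$, and for $|\lambda|>3$ from the decay of $\psi$.

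By \eqref{FK}, $W_t^\LL$ inherits the Davies-Gaffney estimate from the classical heat semigroup. Thus $\cos(u\sqrt\LL)$ enlarges supports by a distance of at most $|u|$ \cite[Theorem 2]{Si}. The function $F_t^\Lambda$ is even and its Fourier transform is supported in $[-\Lambda,\Lambda]$. By Fourier inversion, the kernel of $F_t^\Lambda(t\sqrt\LL)$ vanishes for $|x-y|>\Lambda t$.

Let $R_{t,0}$ be the part of the kernel of $R_t$ where $|x-y|\le t$. For $j\ge1$ let $R_{t,j}$ be the part where $2^{j-1}t<|x-y|\le2^jt$. We apply \eqref{L2} to $F_t$ and, when $j\geq1$, to $F_t-F_t^\Lambda$ with $\Lambda=2^{j-1}$. By \eqref{approx} and the Cauchy-Schwarz inequality,
$$
\int|R_{t,j}(x,y)|\,dy\le M_j:=C2^{jn/2}\min\{\|m\|_\infty,2^{-js}\|m\|_{(s)}\}.
$$
The kernels $R_{t,j}$ are symmetric and $\sum_jM_j<\infty$. So \eqref{repr} and Lemma \ref{coupling} give
$$
|\langle m(\LL)f,g\rangle|\le4\sum_{j\ge0}M_j\int_0^\infty\big(\EE(t)-\EE((2+2^j)t)\big)\frac{dt}t.
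$$
For $\kappa>1$ and $0<a<b$ we have
$$
\int_a^b\big(\EE(t)-\EE(\kappa t)\big)\frac{dt}t=\int_a^{\kappa a}\EE(t)\frac{dt}t-\int_b^{\kappa b}\EE(t)\frac{dt}t\le\EE(0)\log\kappa.
$$
We have thus verified \eqref{goal} with $A=4\sum_jM_j\log(2+2^j)$. Therefore
\begin{equation}\label{master}
\|m(\LL)\|_{p,B}\le C_{n,s}\,\beta_p(B)\sum_{j\ge0}(j+1)2^{jn/2}\min\{\|m\|_\infty,2^{-js}\|m\|_{(s)}\}.
\end{equation}
Since $s>n/2$, this proves the upper estimate in Theorem \ref{Mult}.

\subsection{The lower estimate}
We use Bourgain's method of rapidly increasing frequencies \cite{Bo}, which is also the basis of \cite{GD}. To handle a single multiplier, we arrange that each martingale step carries only one new frequency.

\begin{propo}\label{lower}
Let $1\le p<\infty$, and let $m$ be such that $u\mapsto m(e^u)$ is bounded and uniformly continuous. For every Paley-Walsh sequence and all $\epsilon_j\in\mathcal C(m)$,
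\begin{equation}\label{low}
\Big\|\sum_j\epsilon_jd_j\Big\|_p\le\|m(\LL)\|_{p,B}\Big\|\sum_jd_j\Big\|_p,
\end{equation}
with the weak norm on the left when $p=1$.
\end{propo}

\begin{proof}
\emph{Step 1.} We show that, for $h\in L^2(\R^n)$ and $\varphi=h\,e^{i\tau x_1}$,
\begin{equation}\label{freq}
\|m(\LL)\varphi-m(\tau^2)\varphi\|_2\longrightarrow0,\quad\text{as }|\tau|\to\infty.
\end{equation}
By density we may take $h\in C_c^\infty(\R^n)$. Let $\mathfrak a$ be the sesquilinear form of $1+\tau^{-2}\LL$, and put
$$
v=2(1+\tau^{-2}\LL)^{-1}\varphi-\varphi=(\tau^2-\LL)(\tau^2+\LL)^{-1}\varphi.
$$
Then
$$
\mathfrak a(v,v)=\int(\varphi+\tau^{-2}\Delta\varphi)\bar v\,dx-\tau^{-2}\int V\varphi\bar v\,dx.
$$
We have $\|\varphi+\tau^{-2}\Delta\varphi\|_2=O(|\tau|^{-1})$ and $\int V|h|^2<\infty$. By the Cauchy-Schwarz inequality, the right side is $O(|\tau|^{-1})\,\mathfrak a(v,v)^{1/2}$. Hence $\|v\|_2=O(|\tau|^{-1})$. On the other hand, for each $\delta>0$ there is $C_\delta$ such that
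$$
|m(\lambda)-m(\tau^2)|\le\delta+C_\delta\Big|\frac{\tau^2-\lambda}{\tau^2+\lambda}\Big|,\quad\lambda>0,\ \tau\ne0.
$$
Now \eqref{freq} follows from the spectral theorem.

\emph{Step 2.} We prove \eqref{low} for sequences on the torus $\mathbb T^N$ of the form
\begin{equation}\label{cos}
d_j(\theta)=k_j(\theta_1,\dots,\theta_{j-1})\cos\theta_j,\quad j=1,\dots,N,
\end{equation}
where the $k_j$ are continuous with values in a finite-dimensional subspace of $B$. Let $I=[0,1]^n$ and $f_j(x)=\chi_I(x)\,d_j(\tau_1x_1,\dots,\tau_jx_1)$. Given $\ell\in\mathbb N$, by \eqref{freq} we can choose successively $\tau_1\ge\ell$ and $\tau_j\ge\ell\tau_{j-1}$, with $m(\tau_j^2)$ close to $\epsilon_j$, so that
$$
\|m(\LL)f_j-\epsilon_jf_j\|_{L^2(\R^n,B)}\le1/\ell,\quad j=1,\dots,N.
$$
Write $\tau=(\tau_1,\dots,\tau_N)$ and let $\ell\to\infty$. Then $|\xi\cdot\tau|\to\infty$ for every $\xi\in\mathbb Z^N\setminus\{0\}$. So the distribution of $x_1\tau$ modulo $2\pi$, for $x\in I$, tends to the Haar probability on $\mathbb T^N$.

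For $f=\sum f_j$ it follows that $\|f\|_p\to\|\sum d_j\|_p$, and that the restriction of $m(\LL)f$ to $I$ tends in distribution to $\sum\epsilon_jd_j$. Both the $L^p$ norm and the weak $L^1$ norm are lower semicontinuous under convergence in distribution. This gives \eqref{low} for the sequences \eqref{cos}.

\emph{Step 3.} Define $S_0=0$ and $S_l=S_{l-1}+(1-|S_{l-1}|)\cos\theta_l$. This martingale takes values in $[-1,1]$, so it converges almost surely and in $L^2$. Since
$$
\E(1-|S_{l-1}|)^2=2\,\E(S_l-S_{l-1})^2\longrightarrow0,
$$
its limit is a symmetric sign.

Given a Paley-Walsh sequence, extend each $h_j$ to a multilinear polynomial on $[-1,1]^{j-1}$. Take independent copies $S_l^1,\dots,S_l^N$ of $S_l$ on consecutive blocks of variables. Then $h_j(S_l^1,\dots,S_l^{j-1})S_l^j$ is a sum of $l$ consecutive terms of the form \eqref{cos}. We give all of them the coefficient $\epsilon_j$, apply Step 2, and let $l\to\infty$.
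\end{proof}

Proposition \ref{lower} applies to the multipliers of Theorem \ref{Mult}. Let $a,b\in\mathcal C(m)$ and $\sigma_j\in\{-1,1\}$. We can write $(a-b)\sigma_j=\epsilon_j-\epsilon_j'$ with $\epsilon_j,\epsilon_j'\in\{a,b\}$. Therefore
$$
|a-b|\,\Big\|\sum_j\sigma_jd_j\Big\|_p\le2\|m(\LL)\|_{p,B}\Big\|\sum_jd_j\Big\|_p.
$$
By convexity this holds for all $\sigma_j\in[-1,1]$. Separating real and imaginary parts of unimodular coefficients, we get $|a-b|\beta_p(B)\le4\|m(\LL)\|_{p,B}$. Theorem \ref{Mult} is proved.

\section{Proof of Theorems \ref{Imag} and \ref{UMD}}

\subsection{Proof of Theorem \ref{Imag}}
For $m(\lambda)=\lambda^{i\gamma}$ with $\gamma\ne0$, the set $\mathcal C(m)$ is the whole unit circle. Proposition \ref{lower} thus gives the lower bounds in \eqref{strong} and \eqref{weak}. For the upper bounds we may assume that $B$ is UMD.

\smallskip
\emph{The case $1<p<\infty$.} We have $\|m\|_\infty=1$ and $\|m\|_{(n)}\le C(1+|\gamma|)^n$. We take $s=n$ in \eqref{master} and split the sum where $2^j$ passes $1+|\gamma|$. Both parts are at most $C(1+|\gamma|)^{n/2}\log(2+|\gamma|)$. This gives the second term of the minimum in \eqref{strong}.

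For the first term we recover from Lemma \ref{bellman} the known bound for multipliers of Laplace transform type:
\begin{equation}\label{laplace}
\|m(\LL)\|_{p,B}\le\|\phi\|_\infty\,\beta_p(B)\quad\text{if}\quad m(\lambda)=\lambda\int_0^\infty e^{-\lambda t}\phi(t)\,dt.
\end{equation}
Put $J(t)=\langle W_t^\LL f,g\rangle$, so that $J(2t)=\int\q(W_t^\LL Z_0)\,dx$. For $0<t<t'$ we apply \eqref{contr} to $Z=W_t^\LL Z_0$ and $Q=W_{t'-t}^\LL$, and take the supremum over $|\omega|\leq1$. We obtain
$$
|J(2t)-J(2t')|\le\int\Phi(W_t^\LL Z_0)\,dx-\int\Phi(W_{t'}^\LL Z_0)\,dx.
$$
Hence $\int_0^\infty|J'(t)|\,dt\le\int\Phi(Z_0)\,dx$. Since $\langle m(\LL)f,g\rangle=-\int_0^\infty\phi(t)J'(t)\,dt$, \eqref{laplace} follows from \eqref{goal}. The choice $\phi(t)=t^{-i\gamma}/\Gamma(1-i\gamma)$ completes the proof of \eqref{strong}.

\smallskip
\emph{The case $p=1$.} We regard $\LL^{i\gamma}$ as the quotient of $\LL^{1/2+i\gamma}$ by $\LL^{1/2}$, and truncate both operators. Quotients of this kind were introduced by Ba\~nuelos and Bogdan \cite{BB}. For $\delta>0$ let
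$$
d\nu(t)=\frac{t^{-3/2}\chi_{(\delta,\infty)}(t)}{\delta+2\delta^{-1/2}}\,dt,\qquad
Q=\int W_t^\LL\,d\nu(t),\qquad U=\int(1-W_t^\LL)\,t^{-i\gamma}\,d\nu(t).
$$
The mass of $\nu$ is less than $1$. We have $U=m_\delta(\LL)(1-Q)$, where
$$
m_\delta(\lambda)=\frac{\int(1-e^{-t\lambda})t^{-i\gamma}\,d\nu(t)}{1-\int e^{-t\lambda}\,d\nu(t)}
=\frac{\int_\delta^\infty(1-e^{-t\lambda})t^{-3/2-i\gamma}\,dt}{\delta+\int_\delta^\infty(1-e^{-t\lambda})t^{-3/2}\,dt}.
$$
Clearly $|m_\delta|\le1$. As $\delta\to0$,
\begin{equation}\label{limit}
m_\delta(\lambda)\longrightarrow c_\gamma\lambda^{i\gamma},\qquad
c_\gamma=\frac{\Gamma(-\frac12-i\gamma)}{\Gamma(-\frac12)},\qquad
|c_\gamma|^{-2}=(1+4\gamma^2)\cosh(\pi\gamma).
\end{equation}
Expanding the first quotient in a geometric series, we see that $m_\delta$ is of Laplace transform type with $\phi=\sum_{k\ge0}\nu^{*k}*b$. Here $b(v)=\int_v^\infty t^{-i\gamma}d\nu(t)$ for $v\geq0$, and $b(v)=0$ for $v<0$. Since $|b(v)|\le1-\nu([0,v])$,
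$$
|\phi(v)|\le\sum_{k\ge0}\big(\nu^{*k}([0,v])-\nu^{*(k+1)}([0,v])\big)\le1.
$$
By \eqref{laplace}, $\|m_\delta(\LL)\|_{2,B}\le\beta_2(B)$.

Let $f\in\DD\otimes B$ and $\alpha=1/\beta_2(B)$. In place of the obstacle problem of \cite{OSS} we use a vector valued form of the filling scheme of Chacon and Ornstein \cite{CO}. Starting from $f_0=f$ and $a_0=\alpha$, define pointwise
$$
g_k=\min\Big\{1,\frac{a_k}{\|f_k\|}\Big\}f_k,\qquad u_k=f_k-g_k,\qquad
a_{k+1}=a_k-\|g_k\|,\qquad f_{k+1}=Qu_k,
$$
with $g_k=0$ where $f_k=0$. Then $a_k\ge0$ and $\|f_k\|=\|g_k\|+\|u_k\|$. All these functions take values in one finite-dimensional subspace of $B$. Since $Q$ is a strict contraction on $L^1(\R^n,B)$ and on $L^\infty(\R^n,B)$, the series $g=\sum g_k$ and $u=\sum u_k$ converge in both norms. From $g+u=\sum f_k=f+Qu$ we get $f=g+(1-Q)u$, and hence
\begin{equation}\label{dec}
m_\delta(\LL)f=m_\delta(\LL)g+Uu.
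\end{equation}

We have $\sum_k\|g_k(x)\|\le\alpha$. Also $\|g_k\|_1\le\|f_k\|_1-\|f_{k+1}\|_1$, so $\sum_k\|g_k\|_1\le\|f\|_1$. With $\Omega=\{x:\sum_k\|g_k(x)\|=\alpha\}$ we obtain
$$
\|g\|_2^2\le\alpha\|f\|_1,\qquad|\Omega|\le\|f\|_1/\alpha.
$$
If $u_k(x)\ne0$, then $a_{k+1}(x)=0$ and $x\in\Omega$. This has two consequences. First, $\|Uu\|\le\sum_kQ(\|u_k\|)$ outside $\Omega$. Second, $\|u_{k+1}\|\le\chi_\Omega\,Q(\|u_k\|)$. Therefore
$$
\int_{\R^n\setminus\Omega}\|Uu\|\,dx\le\sum_k\big(\|u_k\|_1-\|u_{k+1}\|_1\big)\le\|f\|_1.
$$
By \eqref{dec} and Chebyshev's inequality,
$$
|\{\|m_\delta(\LL)f\|>2\}|\le\Big(\beta_2(B)^2\alpha+\frac1\alpha+1\Big)\|f\|_1\le3\beta_2(B)\|f\|_1.
$$
By homogeneity, $\|m_\delta(\LL)\|_{1,B}\le6\beta_2(B)$. According to \eqref{limit}, $m_\delta(\LL)f\to c_\gamma\LL^{i\gamma}f$ in $L^2(\R^n,B)$. Fatou's lemma now gives the upper bound in \eqref{weak}.

\subsection{Proof of Theorem \ref{UMD}}
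The upper bounds in Theorem \ref{Imag} show that (i) implies (ii). Clearly (ii) implies (iii) and (iv). By the lower bounds in Theorems \ref{Imag} and \ref{Mult}, each of (iii) and (iv) gives $\beta_p(B)<\infty$ for some $1\le p<\infty$, and hence (i). The last assertion follows from \eqref{strong}, because $\Gamma(1-i\gamma)\to1$ as $\gamma\to0$.

\section{Appendix}

Here we prove the optimality statements of the Introduction. For $\gamma\ne0$ let
$$
\kappa_n(\gamma)=\frac{|\Gamma(\frac n2+i\gamma)|}{\Gamma(\frac n2+1)\,|\Gamma(i\gamma)|}.
$$

\begin{propo}\label{opt}
Let $1<p<\infty$. There is $c_p>0$ such that, for all $n$, $V$ and $\gamma\ne0$,
$$
\liminf_{q\to1^+}\frac{\|\LL^{i\gamma}\|_{p,L^q(\R^n)}}{\beta_p(L^q(\R^n))}\ge c_p\,\kappa_n(\gamma),
\qquad\|\LL^{i\gamma}\|_{1,\C}\ge\kappa_n(\gamma).
$$
\end{propo}

For fixed $n$, Stirling's formula gives $\kappa_n(\gamma)\sim|\gamma|^{n/2}/\Gamma(\frac n2+1)$ as $|\gamma|\to\infty$. So the exponent in \eqref{strong} is optimal. Since $\|\lambda^{i\gamma}\|_{(s)}\le C(1+|\gamma|)^s$, the upper estimate in Theorem \ref{Mult} fails for every $s<n/2$. If instead $|\gamma|\ge1$ and $n=\lceil\gamma^2\rceil$, then
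$$
\frac{|\Gamma(\frac n2+i\gamma)|}{\Gamma(\frac n2)}=\prod_{k\ge0}\Big(1+\frac{\gamma^2}{(\frac n2+k)^2}\Big)^{-1/2}\ge e^{-3},
$$
and $\kappa_n(\gamma)\ge e^{-3}|\gamma|^{-1}|\Gamma(1-i\gamma)|^{-1}$. Thus the dimension-free bounds in Theorem \ref{Imag} are optimal up to powers of $|\gamma|$.

\begin{proof}[Proof of Proposition \ref{opt}]
Write $T=(-\Delta)^{i\gamma}$. We first pass from $\LL$ to the Laplacian by rescaling, an idea also used in \cite{BCFR}. Let $x_0$ be a Lebesgue point of $V$, and put $V_r(x)=r^2V(x_0+rx)$ and $\LL_r=-\Delta+V_r$. By a change of variables, $\|\LL_r^{i\gamma}\|_{p,B}=\|\LL^{i\gamma}\|_{p,B}$. Moreover, $V_r\to0$ in $L^1_{\rm loc}$ as $r\to0$.

For $\varphi\in C_c^\infty(\R^n)$ let $v=(1+\LL_r)^{-1}(1-\Delta)\varphi-\varphi$. Then
$$
\int\big(|v|^2+|\nabla v|^2+V_r|v|^2\big)\,dx=-\int V_r\varphi\bar v\,dx,
$$
whence $\|v\|_2^2\le\int V_r|\varphi|^2\to0$. Thus $\LL_r\to-\Delta$ in the strong resolvent sense, and $F(\LL_r)\to F(-\Delta)$ strongly for $F\in C_c(0,\infty)$. If $h=F(-\Delta)h$ for such an $F$, then
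$$
\LL_r^{i\gamma}h=\LL_r^{i\gamma}\big(F(-\Delta)-F(\LL_r)\big)h+\LL_r^{i\gamma}F(\LL_r)h\longrightarrow Th.
$$
These functions $h$ are dense in $L^2$, so $\LL_r^{i\gamma}\to T$ strongly. By Fatou's lemma, $\|T\|_{p,B}\le\|\LL^{i\gamma}\|_{p,B}$ for all $B$ and $1\le p<\infty$. It remains to treat $T$.

Away from the diagonal, the kernel of $T$ is
$$
\frac{4^{i\gamma}\,\Gamma(\frac n2+i\gamma)}{\pi^{n/2}\,\Gamma(-i\gamma)}\,|x-y|^{-n-2i\gamma}.
$$
Take $0\le h\in C_c^\infty(\R^n)$ with $\int h=1$. Then $|Th(x)|\sim\kappa_n(\gamma)/(v_n|x|^n)$ as $|x|\to\infty$, where $v_n$ is the volume of the unit ball. Consequently,
\begin{equation}\label{scalar}
\|T\|_{1,\C}\ge\kappa_n(\gamma),\qquad\liminf_{q\to1^+}(q-1)\|T\|_{q,\C}\ge\kappa_n(\gamma).
\end{equation}

Now let $B=L^q(\R^n)$ with $1<q\le\min\{p,2\}$. By Fubini's theorem and Burkholder's sharp inequality, $\beta_q(B)=\beta_q(\C)=1/(q-1)$ \cite[Corollary 4.5.15]{HNVW1}. The extrapolation inequality $\beta_p(B)\le C(p/q+p'/q')\beta_q(B)$ \cite[Section 4.2]{HNVW1} then gives $\beta_p(B)\le C(p+1)/(q-1)$. In view of \eqref{scalar}, it suffices to check that $\|T\|_{q,\C}\le\|T\|_{p,B}$.

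Take $\varphi,\psi$ with $\hat\varphi,\hat\psi\in C_c^\infty(\R^n\setminus\{0\})$ and $\hat\psi=1$ on the support of $\hat\varphi$. Both $\psi$ and $T\psi$ are Schwartz functions. By density,
$$
\|(T\psi)*f\|_{L^p(\R^n,B)}\le\|T\|_{p,B}\,\|\psi*f\|_{L^p(\R^n,B)},\quad f\in L^p(\R^n,B).
$$
Let $\chi_\rho$ be the characteristic function of $\{|x|<\rho\}$, and put $f_\rho(x)=\chi_\rho(x)\varphi(x+\cdot)$. For $k\in L^1(\R^n)$, the distance in $L^p(\R^n,B)$ between $k*f_\rho$ and $x\mapsto\chi_\rho(x)(k*\varphi)(x+\cdot)$ is at most
$$
\|\varphi\|_q\int|k(y)|\,\|\chi_\rho(\cdot-y)-\chi_\rho\|_p\,dy=o(\rho^{n/p}),\quad\text{as }\rho\to\infty.
$$
Using this for $k=T\psi$ and $k=\psi$, we get $\|T\varphi\|_q\le\|T\|_{p,B}\|\varphi\|_q$. Such functions $\varphi$ are dense in $L^q(\R^n)$, and the proof is complete.
\end{proof}

\end{document}
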